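\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\rH}{\mathrm H}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Lie}{Lie}
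\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Symplectic varieties from maximal Lagrangian families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a family of Lagrangian subvarieties of a projective symplectic variety, and suppose that its dimension equals the irregularity of a general member. We prove that its relative Albanese and Picard fibrations have $\QQ$-factorial terminal symplectic compactifications if the map to the Chow variety is an immersion in codimension one. This hypothesis cannot be dropped. We also prove that every branch of such a family is smooth at a cycle having only nodes in codimension one, so the hypothesis can be checked on the degenerate members. Whether it always holds when the general member is smooth is left open.
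\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $L$ be a Lagrangian submanifold of a projective holomorphic symplectic manifold. Its deformations are unobstructed and form a space of dimension $h^{1,0}(L)$ \cite{Voi92}. Donagi and Markman \cite[Section 8]{DM96} showed that the relative Picard variety over this space is symplectic, with Lagrangian fibers. For curves on a K3 surface this is an open part of a Beauville--Mukai system.

In higher dimension, the basic problem is whether this fibration has a symplectic compactification. Markman \cite[Section 7.4]{Mar24} proposed such compactifications as a source of symplectic varieties with large second Betti number. Singular examples are of particular interest now that a classification of smooth ones with $b_2\geq 5$ has been announced \cite{EM26}.

Donagi and Markman extended their form over certain singular Lagrangians, and Iliev and Manivel \cite{IM08} applied this to surfaces of planes in nodal cubic fivefolds. Compactifications were constructed for Fano surfaces of cubic threefolds in \cite{LSV17}, and for cubic fivefolds in \cite{LLX25}. By a theorem of Sacc\`a \cite{Sac24}, it suffices to extend the form, without degeneration, over the codimension one points of a compact base. In \cite{LSV17,LLX25}, non-degeneracy is proved by a cohomological computation on nodal cubics.

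We give a criterion that needs no such computation. It allows singular and non-reduced Lagrangians, as well as a singular ambient variety.

\subsection{Compactifications}

Let $(X,\sigma)$ be a projective symplectic variety. A \emph{Lagrangian family} is a normal projective variety $B$ of positive dimension with a rational map $\nu\colon B\dashrightarrow\Chow(X)$, birational onto its image, such that the general cycle $L_b:=\nu(b)$ is a Lagrangian subvariety. Let $q$ be the irregularity of a resolution $\wt L_b$ of a general member. One always has $\dim B\leq q$, and we call the family \emph{maximal} if $\dim B=q$. For example, the deformations of a Lagrangian submanifold of a smooth $X$ form a maximal family.

The varieties $\Alb(\wt L_b)$ form an abelian scheme over a dense open subset $B^\circ\subset B$, and so do the varieties $\Pic^0(\wt L_b)$. We write $\cA\to B^\circ$ for either of them.

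\begin{theorem}[Theorem \ref{thm-main}]\label{intro-main}
Let $(B,\nu)$ be a maximal Lagrangian family. Suppose that there is a smooth open subset $U\subset B$ with $\operatorname{codim}_B(B\setminus U)\geq2$ such that
\begin{enumerate}[(1)]
\item $\nu$ is defined on $U$ and has injective differential there, and
\item for $b\in U$, no component of $L_b$ is contained in $X_\sing$.
\end{enumerate}
Then $\cA\to B^\circ$ extends to a Lagrangian fibration $M\to B$ of a projective symplectic variety $M$ with $\QQ$-factorial terminal singularities.
\end{theorem}

Condition (2) is empty for smooth $X$. The proof rests on one estimate: the Chow coordinates have bounded gradient for the $L^2$-metric of Hitchin \cite{Hit99} (Proposition \ref{prop-estimate}). Their Hamiltonian vector fields are therefore regular on the N\'eron model of $\cA$, and this prevents the symplectic form from degenerating.

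The existence of $M$ restricts the family (Proposition \ref{prop-structure}). The base is a finite image of a product of Fano varieties and an abelian variety. If the fibers of $\cA$ have no common isogeny factor, all members are rationally equivalent. If the very general fiber is simple and $\cA$ is not isotrivial, then $M$ is irreducible symplectic.

\subsection{Cycles with nodes in codimension one}

We call a Lagrangian cycle \emph{nodal in codimension one} if it is reduced and, outside a closed subset of codimension at least two, it lies in $X_\reg$ and is either smooth or analytically isomorphic to $\{xy=0\}\times\CC^{n-1}$. Here $\dim X=2n$. Nothing is assumed about the remaining singularities.

\begin{theorem}[Theorem \ref{thm-smooth}]\label{intro-smooth}
Let $C\subset\Chow(X)$ be the closure of the image of a maximal Lagrangian family, and let $z\in C$ be a cycle which is nodal in codimension one. Then every analytic branch of $C$ at $z$ is smooth.
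\end{theorem}

The closest earlier result is due to Lehn \cite{Leh16} and concerns locally trivial deformations of simple normal crossing Lagrangians. The local deformation theory is developed in \cite{SvS03}. In Theorem \ref{intro-smooth} the deformations may smooth the singularities. Combining the two theorems gives the following.

\begin{corollary}[Corollary \ref{cor-nodal}]\label{intro-nodal}
Suppose that the cycles in $C$ outside a subset of codimension two are nodal in codimension one. Then $\cA$ has a $\QQ$-factorial terminal symplectic compactification, with a Lagrangian fibration over the normalization of $C$.
\end{corollary}

\begin{remark}\leavevmode
\begin{enumerate}[(1)]
\item Condition (1) of Theorem \ref{intro-main} is needed. In every dimension there are maximal Lagrangian families in hyper-K\"ahler manifolds for which the conclusion is false (Example \ref{ex-fail}).
\item Bai \cite{Bai23} proved vanishing of the Abel--Jacobi map for Lagrangian families under an assumption of maximal variation. When Theorem \ref{intro-main} applies and there is no common isogeny factor, we obtain the stronger conclusion of rational equivalence.
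\end{enumerate}
\end{remark}

These results fall short of a complete solution of the compactification problem for smooth $L$, because we do not prove that condition (1) holds for every such $L$. A positive answer to the following question would complete it.

\begin{question}
If $X$ and the general member of a maximal Lagrangian family are smooth, is the normalization of $C$ unramified in codimension one?
\end{question}

Section \ref{sec-pre} lists the results that we quote. Section \ref{sec-exist} proves Theorem \ref{intro-main} and its consequences. Section \ref{sec-nodal} proves Theorem \ref{intro-smooth} and gives two examples.

\subsection*{Notations and conventions}
\begin{itemize}
\item The ground field is $\CC$. Varieties are reduced and irreducible.
\item We fix an embedding $X\subset\PP^N$ and a resolution $\wt X\to X$ which is an isomorphism over $X_\reg$. The Fubini--Study form is $\omega$.
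\item A Lagrangian subvariety is an $n$-dimensional subvariety $L\not\subset X_\sing$ such that $\sigma$ restricts to zero on $L_\reg\cap X_\reg$.
\end{itemize}

\section{Preliminaries}\label{sec-pre}

\subsection{Symplectic varieties}

A \emph{symplectic variety} is a normal variety $X$ with a symplectic form on $X_\reg$ that extends to a regular form on a resolution. We keep the same letter for the extension. A projective symplectic variety is \emph{irreducible symplectic} if, on each finite quasi-\'etale cover, this form generates the algebra of reflexive forms. A \emph{Lagrangian fibration} is a surjective projective morphism onto a normal variety, with connected fibers, whose general fiber is Lagrangian.

\begin{theorem}[{\cite{Sac24}; in this form \cite[Theorem 3.1]{LLX25}}]\label{thm-mmp}
Let $W\to B$ be a surjective morphism from a smooth projective variety to a normal projective variety. Let $\tau$ be a regular $2$-form on $W$ which is symplectic on an open subset $W_0$. Assume that the image of $W_0$ contains an open subset of $B$ with complement of codimension at least two, and that the general fiber of $W_0\to B$ is connected and projective. Then $(W_0,\tau)$ is an open subset of a $\QQ$-factorial terminal projective symplectic variety, to which the morphism to $B$ extends with connected fibers.
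\end{theorem}

\begin{theorem}\label{thm-facts}
Let $M$ be a projective symplectic variety.
\begin{enumerate}[(1)]
\item \cite[Theorem 1.5]{HP19} Some finite quasi-\'etale cover of $M$ is a product of an abelian variety and irreducible symplectic varieties.
\item \cite[Theorem 3]{Sch20} If $M$ is irreducible symplectic, the base of a Lagrangian fibration of $M$ is a klt Fano variety of Picard number one.
\item \cite[Proposition 3.5]{LLX25} If $M$ has a non-isotrivial Lagrangian fibration whose very general fiber is a simple abelian variety, then $M$ is irreducible symplectic.
\item \cite[Theorem 8]{Sch20}, \cite{BL22} The pull-back of $\rH^2(M,\QQ)$ to a resolution is injective. Its image is a Hodge substructure whose complexification contains all holomorphic $2$-forms.
\end{enumerate}
\end{theorem}

In (1), strict Calabi--Yau factors of dimension at least three do not occur. They have no reflexive forms of degree one or two, so the symplectic form would be degenerate along them.

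\subsection{Chow forms}

An effective $n$-cycle $L$ of degree $d$ in $\PP^N$ has a Chow form $F_L(h_0,\dots,h_n)$, whose arguments are linear forms. It lies in the space $V$ of polynomials of degree $d$ in each argument that are invariant under $\mathrm{SL}_{n+1}$. We give $\Chow(X)$ its reduced structure as a closed subset of $\PP(V)$; see \cite[Chapters 3 and 4]{GKZ94}.

Suppose that $h_0,\dots,h_n$ have no common zero on $L$. In the affine chart $h_0=1$, the projection $p=(h_1,\dots,h_n)$ is finite on $L$. Let $x_1(y),\dots,x_d(y)$ be the points of $L$ over $y\in\CC^n$, counted with multiplicities. For a linear form $h$, the product formula for Chow forms reads
\begin{equation}\label{eq-product}
G_L(h,y):=\frac{F_L(h,\;h_1-y_1h_0,\dots,h_n-y_nh_0)}{F_L(h_0,\dots,h_n)}=\prod_{i=1}^d h(x_i(y)).
\end{equation}

\begin{lemma}\label{lem-coordinates}
Let $[F]\in\PP(V)$, and let $\mathcal U$ be a dense Zariski open set of tuples $(h_0,\dots,h_n)$ on which $F$ does not vanish. As $h$ and the tuple in $\mathcal U$ vary, the differentials of the functions
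\[
[F']\longmapsto F'(h,h_1,\dots,h_n)/F'(h_0,h_1,\dots,h_n)
\]
span the cotangent space of $\PP(V)$ at $[F]$.
\end{lemma}

\begin{proof}
Suppose that the tangent vector given by $\dot F\in V$ kills these functions. Then the rational function $\dot F/F$ does not depend on its first argument. Permuting the arguments multiplies $\dot F$ and $F$ by the same sign, so $\dot F/F$ is constant. The tangent vector is therefore zero.
\end{proof}

\subsection{Lagrangian families}\label{ss-families}

Let $(B,\nu)$ be a Lagrangian family. Choose a smooth dense open subset $B^\circ\subset B$ on which $\nu$ is an embedding and over which there is a simultaneous resolution. By this we mean a smooth projective morphism $f\colon\cL\to B^\circ$ and a morphism $u\colon\cL\to\wt X$, such that each fiber $\wt L_b$ resolves $L_b$ and is isomorphic to it over $(L_b)_\reg\cap X_\reg$.

The form $u^*\sigma$ vanishes on the fibers of $f$. Hence we obtain a map
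\[
\eta\colon T_{B^\circ}\to f_*\Omega^1_{\cL/B^\circ},\qquad \eta(v)=u^*\sigma(\wt v,\cdot)|_{\wt L_b},
\]
where $\wt v$ is any local lift of $v$. On the target we use the Hodge norm
\[
\|\alpha\|^2=\int_{\wt L_b}\sqrt{-1}\,\alpha\wedge\overline\alpha\wedge\omega^{n-1}.
\]
The pull-back of $\omega$ is semipositive and generically positive. So this norm comes from a polarization of $R^1f_*\QQ$.

\subsection{N\'eron models}

Let $\cA\to B^\circ$ be a polarized abelian scheme and let $Z\subset B\setminus B^\circ$ be a prime divisor. The N\'eron model of $\cA$ over $\cO_{B,Z}$ \cite{BLR90} spreads out to a smooth group scheme $\cN$ over a smooth open subset of $B$ that meets $Z$. For N\'eron models of Lagrangian fibrations, see \cite{Kim24}.

\begin{lemma}\label{lem-neron}
Let $\xi$ be a rational section of $\Lie(\cA)$ whose Hodge norm is bounded near a general point of $Z$. Then $\xi$ is a regular section of $\Lie(\cN)$ at the generic point of $Z$.
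\end{lemma}

\begin{proof}
Take a finite Galois cover $B'\to B$, with group $\Gamma$ and with $B'$ normal, over which $\cA$ has semistable reduction along the divisors above $Z$. Let $\cN'$ be the N\'eron model along these divisors. The ramification is tame. By \cite[Theorem 4.2]{Edi92}, $\cN$ is the $\Gamma$-fixed subscheme of the Weil restriction of $\cN'$. Thus $\Lie(\cN)=\Lie(\cN')^\Gamma$, and it suffices to show that $\xi$ is regular in $\Lie(\cN')$.

Let $s=0$ be a local equation of a divisor above $Z$ at a general point. The Hodge metric of a semi-abelian scheme has logarithmic singularities \cite[Chapter V, \S4]{FC90}. So a regular invariant $1$-form $\alpha$ on $\cN'$ has norm bounded by a power of $|\log|s||$. The Hodge norms of any two polarizations are comparable. Hence the rational function $\langle\xi,\alpha\rangle$ has at most logarithmic growth, and it has no pole along $s=0$.
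\end{proof}

\section{Existence of symplectic compactifications}\label{sec-exist}

We keep the notation of Section \ref{ss-families}.

\subsection{An estimate for the Chow coordinates}

\begin{proposition}\label{prop-estimate}
Let $z\in B$ be a point at which $\nu$ is defined, and assume that no component of $L_z$ lies in $X_\sing$. Let $g$ be a holomorphic function on $\PP(V)$ near $\nu(z)$. Then there is a constant $c$ such that
\[
|d(g\circ\nu)(v)|\leq c\,\|\eta(v)\|
\]
for all $b\in B^\circ$ near $z$ and all $v\in T_bB$.
\end{proposition}

\begin{proof}
For general $h_0,\dots,h_n$, these forms have no common zero on $L_z$, and the finite set $L_z\cap\{h_1=\dots=h_n=0\}$ lies in $X_\reg$. By Lemma \ref{lem-coordinates}, finitely many of the functions $G(h,0)$ attached to such tuples form local coordinates on $\PP(V)$. It is enough to treat one of them.

\medskip
\textbf{Step 1.} We choose Euclidean coordinates on the chart $h_0=1$ in which $p$ is an orthogonal projection. Supports of cycles vary continuously. So there are a polydisc $D\subset\CC^n$ around $0$ and a compact subset $K$ of $X_\reg$ in this chart, such that $L_b\cap p^{-1}(D)\subset K$ for all $b$ near $z$. The constants $c_i$ below do not depend on $b$ or $v$.

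Fix $b\in B^\circ$ near $z$ and $v\in T_bB$. For $y\in D$ outside a proper analytic subset, the points $x_i(y)$ are distinct smooth points of $L_b$ at which $p$ is \'etale. They vary holomorphically with $b$. Let $w_i(y)$ be the derivative of $x_i(y)$ in the direction $v$. Then $w_i\in\ker p$, and at the point $x_i$ we have
\[
\eta(v)=\sigma(w_i,\cdot)|_{T_i},\qquad T_i:=T_{x_i}L_b .
\]
For a Lagrangian subspace $T\subset T_xX$, contraction with $\sigma$ identifies $T_xX/T$ with $T^*$. The pairs $(x,T)$ with $x\in K$ form a compact set. Therefore
\begin{equation}\label{eq-normal}
\dist(w_i,T_i)\leq c_1|\eta(v)|_{x_i}.
\end{equation}

\medskip
\textbf{Step 2.} Put $J_i=|\det(p|_{T_i})|$, and let $s_i$ be the least singular value of $p|_{T_i}$. All singular values are at most $1$, so $J_i\leq s_i$. The number $s_i$ is the sine of the least angle between $T_i$ and $\ker p$. Hence $J_i|w_i|\leq\dist(w_i,T_i)$. The real Jacobian of $p|_{L_b}$ at $x_i$ is $J_i^2$. Changing variables and using \eqref{eq-normal}, we get
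\[
\int_D\sum_i|w_i(y)|^2\,d\mathrm{vol}\leq c_1^2\int_{L_b\cap p^{-1}(D)}|\eta(v)|^2\,d\mathrm{vol}\leq c_2\|\eta(v)\|^2 .
\]
The last step uses that the Euclidean and Fubini--Study metrics are comparable on $K$.

\medskip
\textbf{Step 3.} Let $\dot G(y)$ be the derivative of $G_{L_b}(h,y)$ in the direction $v$. It is a polynomial in $y$. The points $x_i$ lie in $K$, so \eqref{eq-product} gives $|\dot G(y)|\leq c_3\sum_i|w_i(y)|$ for almost all $y\in D$. The mean value inequality and Step 2 now give $|\dot G(0)|\leq c\|\eta(v)\|$.
\end{proof}

Taking $z\in B^\circ$ shows that $\eta$ is injective on every fiber. So $\dim B\leq q$, and $\eta$ is an isomorphism if the family is maximal.

\subsection{The symplectic form}

From now on the family is maximal. Let $\Alb\to B^\circ$ be the relative Albanese variety of $f$. The transpose of $\eta$ identifies $\Lie(\Alb)$ with $T^*B^\circ$. Analytically, we thus have $\Alb=T^*B^\circ/\Lambda$, where $\Lambda_b$ is the image of $\rH_1(\wt L_b,\ZZ)$. Consider the map
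\[
a\colon\cL\times_{B^\circ}\cL\to\Alb,\qquad a(x,y)=[x-y],
\]
and let $u_1,u_2$ be the two maps from $\cL\times_{B^\circ}\cL$ to $\wt X$.

The form in the next lemma is that of Donagi and Markman \cite{DM96}. Its extension is an instance of Mumford's argument \cite{Mum68}; compare \cite[Section 1]{LSV17}.

\begin{lemma}\label{lem-form}
The canonical symplectic form of $T^*B^\circ$ descends to a form $\tau$ on $\Alb$, and $a^*\tau=u_1^*\sigma-u_2^*\sigma$. The form $\tau$ is algebraic and is regular on every smooth variety birational to $\Alb$.
\end{lemma}

\begin{proof}
Let $O\subset\cL\times_{B^\circ}\cL$ be a small ball. Choose a smooth map $\gamma\colon O\times[0,1]\to\cL$ such that $\gamma((x,y),\cdot)$ is a path from $y$ to $x$ in a fiber of $f$. Integration along these paths lifts $a$ to a map $\wt a\colon O\to T^*B^\circ$. If $\vartheta$ is the Liouville form, the definition of $\eta$ gives
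\[
(\wt a^*\vartheta)(w)=\int_0^1(\gamma^*u^*\sigma)(w,\partial_s)\,ds .
\]
Since $\sigma$ is closed, the homotopy formula yields $\wt a^*(-d\vartheta)=u_1^*\sigma-u_2^*\sigma$. Adding a loop to the paths translates $\wt a$ by a local section of $\Lambda$ and leaves the right-hand side unchanged. So the local sections of $\Lambda$ are closed $1$-forms, and $-d\vartheta$ descends to the required form $\tau$.

The form $\vartheta$ is additive on the fibers of $T^*B^\circ$. Hence the sum $a_k$ of $k$ copies of $a$ satisfies
\begin{equation}\label{eq-sum}
a_k^*\tau=\sum_{j=1}^k(u_{2j-1}^*\sigma-u_{2j}^*\sigma).
\end{equation}
For large $k$, the map $a_k$ is surjective. Let $W$ be a smooth projective model of $\Alb$. Let $P$ be a smooth projective model of the source of $a_k$ on which the maps to $W$ and to $\wt X$ are morphisms. The right-hand side of \eqref{eq-sum} is a regular form on $P$. Restrict it to a general complete intersection of dimension $\dim W$, which has some degree $e>0$ over $W$. Its trace is a regular form on $W$, equal to $e\tau$ on a dense open subset.
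\end{proof}

A relatively ample class gives an isogeny from the relative $\Pic^0$ to $\Alb$. So for both choices of $\cA$ we obtain a symplectic form on $\cA$, again denoted by $\tau$. It has Lagrangian fibers and is regular on all smooth birational models. In both cases $\Lie(\cA)=(f_*\Omega^1_{\cL/B^\circ})^\vee$.

\subsection{Extension in codimension one}

\begin{proposition}\label{prop-nondeg}
Let $Z\subset B\setminus B^\circ$ be a prime divisor, with general point $z$. Assume that $d\nu$ is injective at $z$ and that no component of $L_z$ lies in $X_\sing$. Then $\tau$ is non-degenerate along the fiber of the N\'eron model $\pi\colon\cN\to B$ over the generic point of $Z$.
\end{proposition}

\begin{proof}
Since $\cN$ is smooth, $\tau$ is regular on it. A local section $\xi$ of $\Lie(\cN)$ is a translation invariant vertical vector field. Let $\kappa(\xi)$ be the pull-back of $\tau(\cdot,\xi)$ by the zero section. This defines a map
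\[
\kappa\colon\Lie(\cN)\to\Omega^1_B
\]
of vector bundles of rank $q$. Over $B^\circ$ it is the transpose of $\eta$, and there we have $\tau(\cdot,\xi)=\pi^*\kappa(\xi)$. By density this identity holds on all of $\cN$. The vertical tangent spaces are thus isotropic, and $\tau$ is non-degenerate wherever $\kappa$ is invertible.

Let $g$ be an affine coordinate on $\PP(V)$ near $\nu(z)$, and put $\xi_g=\kappa^{-1}(d(g\circ\nu))$. This is a rational section of $\Lie(\cA)$ with
\[
\langle\xi_g,\eta(v)\rangle=d(g\circ\nu)(v).
\]
As $\eta$ is surjective, Proposition \ref{prop-estimate} says that $\xi_g$ has bounded Hodge norm near $z$. By Lemma \ref{lem-neron}, it is regular at the generic point of $Z$. Since $d\nu$ is injective, the forms $d(g\circ\nu)$ generate $\Omega^1_B$ there. So $\kappa$ is surjective, and hence invertible.
\end{proof}

\begin{theorem}\label{thm-main}
Let $(B,\nu)$ be a maximal Lagrangian family. Suppose that at a general point $z$ of each prime divisor of $B$, the differential of $\nu$ is injective and no component of $L_z$ lies in $X_\sing$. Then $(\cA,\tau)$ is an open subset of a $\QQ$-factorial terminal projective symplectic variety $M$, and $\cA\to B^\circ$ extends to a Lagrangian fibration $M\to B$.
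\end{theorem}

\begin{proof}
There are finitely many prime divisors $Z\subset B\setminus B^\circ$. For each of them, the identity component of the special fiber of the N\'eron model defines a divisorial valuation of $\CC(\cA)$ whose center on $B$ is $Z$. Choose a smooth projective compactification $W\to B$ of $\cA\to B^\circ$ on which all these valuations are divisors $E_Z$. The form $\tau$ is regular on $W$.

Let $W_0\subset W$ be the open subset where $\tau$ is non-degenerate. It contains $\cA$, which is the whole preimage of $B^\circ$. By Proposition \ref{prop-nondeg}, it contains the generic point of every $E_Z$. Its image therefore contains an open subset of $B$ with complement of codimension at least two. Theorem \ref{thm-mmp} now applies.
\end{proof}

\subsection{Consequences}

If $h^{2,0}(\wt X)=1$, let $T(X)\subset\rH^2(\wt X,\QQ)$ be the smallest Hodge substructure whose complexification contains $\sigma$. It is simple. We say that $\cA$ has a \emph{common isogeny factor} if some fixed non-zero abelian variety is an isogeny factor of every general fiber.

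The arguments for (1) and (4) below follow those of \cite[Lemma 3.3]{LLX25} and of the Betti number estimate in \cite[Section 4.3]{LLX25}.

\begin{proposition}\label{prop-structure}
Let $(B,\nu)$ be a maximal Lagrangian family for which the conclusion of Theorem \ref{thm-main} holds.
\begin{enumerate}[(1)]
\item There is a finite surjective morphism $B_0\times B_1\times\dots\times B_r\to B$, where $B_0$ is an abelian variety and $B_1,\dots,B_r$ are klt Fano varieties of Picard number one.
\item If $\cA$ has no common isogeny factor, then $B$ is rationally connected and all members of the family are rationally equivalent in $X$.
\item If $\cA$ is not isotrivial and its very general fiber is simple, then $M$ is irreducible symplectic.
\item If $h^{2,0}(\wt X)=1$, then $b_2(M)\geq\dim T(X)+2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $M_0\times\dots\times M_r\to M$ be the cover in Theorem \ref{thm-facts}(1), with $M_0$ abelian. The factors $M_j$ with $j>0$ have irregularity zero. So the symplectic form is a sum of symplectic forms on the factors. For the same reason, the pull-back of a very ample line bundle on $B$ is an exterior product of line bundles on the factors, and each of these is globally generated. The Stein factorization of the map to $B$ is therefore a product of fibrations $M_j\to B_j$.

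Their general fibers are isotropic, so they have dimension at most $\frac12\dim M_j$. These dimensions add up to $\frac12\dim M$. Hence each $M_j\to B_j$ is a Lagrangian fibration. For $j>0$ we apply Theorem \ref{thm-facts}(2). For $j=0$, the fibration defined by a semiample line bundle on $M_0$ is the quotient by an abelian subvariety $A$.

(2) We have $\dim A=\dim B_0$, and $A$ has a finite morphism to every general fiber of $\cA$. So $A=0$ and $B_0$ is a point. Klt Fano varieties are rationally connected \cite{Zha06}, and hence so is $B$. Any two points of the closure of $\nu(B^\circ)$ are then joined by a chain of rational curves. This gives the rational equivalence.

(3) This is Theorem \ref{thm-facts}(3).

(4) The smallest rational Hodge substructure containing a given holomorphic $2$-form is unchanged by pull-back along a surjective morphism of smooth projective varieties. On the variety $P$ of Lemma \ref{lem-form}, equation \eqref{eq-sum} shows that the substructure attached to $a_k^*\tau\neq0$ is a non-zero quotient of $T(X)$. It is therefore isomorphic to $T(X)$. By Theorem \ref{thm-facts}(4), $T(X)$ embeds in $\rH^2(M,\QQ)$. It contains no non-zero Hodge class. An ample class of $M$ and the pull-back of an ample class of $B$ are two independent Hodge classes, which gives the bound.
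\end{proof}

In particular, if $X$ is a hyper-K\"ahler manifold of Picard number one, then $b_2(M)\geq b_2(X)+1$.

\section{Smoothness at nodal cycles}\label{sec-nodal}

Let $C\subset\Chow(X)$ be the closure of the image of a maximal Lagrangian family. We take $B$ to be the normalization of $C$. Fix a point $z\in C$ whose cycle $L=L_z$ is nodal in codimension one, and an analytic branch $S$ of $C$ at $z$, with its reduced structure. Put $L^\circ=L_\reg\cap X_\reg$. This set may be disconnected.

We shall embed the Zariski tangent space $T_zS$ in a vector space of dimension at most $q$.

\subsection{Tangent vectors as logarithmic forms}

Let $x\in L^\circ$. Choose $h_0,\dots,h_n$ as in \eqref{eq-product}, with $x$ in the affine chart and $p|_L$ \'etale at $x$. For a linear form $h$ and $b\in S$, put
\[
Q_b(y,\lambda)=G_{L_b}(h-\lambda h_0,y)=\prod_i\bigl(h(x_i(y))-\lambda\bigr).
\]
This is a polynomial in $(y,\lambda)$ whose coefficients are holomorphic functions on $S$. For general $h$, the number $h(x)$ is a simple root of $Q_z(p(x),\cdot)$. We apply the implicit function theorem to enough general forms $h$. It shows that near $x$ the cycle $L_b$ is a graph $y\mapsto x(y,b)$, holomorphic in $y$ and in $b\in S$. Normality of $S$ is not used.

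A vector $\delta\in T_zS$, viewed as a derivation of $\cO_{S,z}$, thus defines a section $\xi_\delta=\delta x(y,\cdot)$ of the normal bundle of $L^\circ$. We put
\[
\alpha_\delta=\sigma(\xi_\delta,\cdot)\in\rH^0(L^\circ,\Omega^1).
\]
The graphs are Lagrangian for general $b$, and so for all $b\in S$. Take Darboux coordinates $(y,w)$ in which $L=\{w=0\}$ and $\sigma=\sum dw_k\wedge dy_k$. Then $L_b$ is the graph of a closed form $\sum w_k(y,b)\,dy_k$, and $\alpha_\delta=\sum\delta w_k\,dy_k$. In particular $\alpha_\delta$ is closed.

\begin{lemma}\label{lem-injective}
The map $\delta\mapsto\alpha_\delta$ is injective.
\end{lemma}

\begin{proof}
For a general tuple $(h_0,\dots,h_n)$, the points $x_i(0)$ are distinct points of $L^\circ$ at which $p$ is \'etale. If $\alpha_\delta=0$, then $\delta x_i(0)$ lies both in $\ker p$ and in the tangent space of $L$. So it is zero. By \eqref{eq-product}, $\delta$ kills all the functions $G(h,0)$. Lemma \ref{lem-coordinates} gives $\delta=0$.
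\end{proof}

Let $\mu\colon Y\to L^{\mathrm n}$ be a projective resolution of the normalization of $L$. We choose it to be an isomorphism over $L^\circ$, with $E=Y\setminus L^\circ$ a simple normal crossing divisor.

\begin{lemma}\label{lem-log}
We have $\alpha_\delta\in\rH^0(Y,\Omega^1_Y(\log E))$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We first bound the poles in codimension one on $L^{\mathrm n}$. Applying $\delta$ to the identity $Q_b(y,h(x(y,b)))=0$ gives
\begin{equation}\label{eq-pole}
h(\delta x)=-\frac{\delta Q}{\partial_\lambda Q_z}\bigl(p(x),h(x)\bigr).
\end{equation}
For general $h$, the denominator does not vanish identically on any component of $L$, because $L$ is reduced. So $\alpha_\delta$ is a rational form.

Let $x$ be a general point of a codimension one component of $L\setminus L^\circ$. For a general tuple, the two branches of $L$ at $x$ are graphs $x_1(y)$ and $x_2(y)$. For general $h$, the function $h(x_1)-h(x_2)$ vanishes to order one along the double locus, and $h$ separates $x$ from the other points of its fiber. Hence $\partial_\lambda Q_z$ has a simple zero along the double locus on each branch. By \eqref{eq-pole}, $\alpha_\delta$ has at most simple poles along the components of $E$ that are not $\mu$-exceptional.

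\medskip
\textbf{Step 2.} Locally on $Y$, write $E=\{t_1\cdots t_m=0\}$. Since $\alpha_\delta$ is closed, integrating its Laurent series term by term gives
\[
\alpha_\delta=\sum_{k=1}^m r_k\frac{dt_k}{t_k}+d\varphi ,
\]
where $r_k\in\CC$ and $\varphi$ is meromorphic with poles on $E$. The function $\varphi$ is determined up to a holomorphic function, also when the $t_k$ are changed by units. The polar divisors of these local functions therefore glue to an effective divisor $R$ on $Y$. Their polar parts glue to a section of $\cO_R(R)$ whose restriction to each irreducible component of $R$ is non-zero.

Along a component of $R$, the form $\alpha_\delta$ has a pole of order at least two. So $R$ is $\mu$-exceptional by Step 1. If $R\neq0$, the negativity lemma \cite[Lemma 3.6.2]{BCHM10} provides a component of $R$ that is covered by curves on which $R$ has negative degree. On that component $\cO(R)$ has no non-zero section, a contradiction. So $R=0$.
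\end{proof}

By \cite{Del71}, taking cohomology classes identifies $\rH^0(Y,\Omega^1_Y(\log E))$ with $F^1\rH^1(L^\circ,\CC)$. We have obtained an injection
\begin{equation}\label{eq-embed}
T_zS\hookrightarrow F^1\rH^1(L^\circ,\CC),\qquad\delta\mapsto[\alpha_\delta].
\end{equation}

\subsection{Periods}

Let $S^\circ$ be the set of points of a small representative of $S$ that lie in $\nu(B^\circ)$. It is dense in $S$, and we may assume that it is connected. A loop $\gamma$ in $L^\circ$ moves to a loop $\gamma_b$ in the smooth locus of $L_b$ for $b$ near $z$. This gives maps
\[
\rH_1(L^\circ,\QQ)\to\rH_1(\wt L_b,\QQ),\qquad b\in S^\circ .
\]
Their kernel is locally constant in $b$, and hence constant. Let $I\subset\rH^1(L^\circ,\CC)$ be the annihilator of this kernel, that is, the image of $\rH^1(\wt L_b,\CC)$.

\begin{lemma}\label{lem-period}
For every $\delta\in T_zS$ we have $[\alpha_\delta]\in I$.
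\end{lemma}

\begin{proof}
Let $\Phi_\gamma(b)$ be the integral of $\sigma$ over the thin cylinder from $\gamma$ to $\gamma_b$. We claim that $\Phi_\gamma$ is holomorphic on $S$ and that $\delta\Phi_\gamma=\int_\gamma\alpha_\delta$.

Cut $\gamma$ into arcs $\gamma_j$, each lying in a Darboux chart as above. On the $j$-th chart let $\theta_j=\sum w_k\,dy_k$, a primitive of $\sigma$. Move the end point $e_j$ of $\gamma_j$ to a point $e_j(b)\in L_b$ that depends holomorphically on $b\in S$. Near $e_j$, write $\theta_{j+1}-\theta_j=d\psi_j$ with $\psi_j(e_j)=0$. By Stokes' theorem,
\[
\Phi_\gamma(b)=\sum_j\int_{e_{j-1}(b)}^{e_j(b)}\theta_j|_{L_b}+\sum_j\psi_j(e_j(b)).
\]
Each term is holomorphic on $S$. The forms $\theta_j$ vanish at the points of $L$. So $\psi_j$ vanishes to order two at $e_j$, and $\delta$ kills the second sum. For the same reason, the motion of the end points does not contribute to $\delta$ of the first sum. What remains is $\sum_j\int_{\gamma_j}\sum_k\delta w_k\,dy_k=\int_\gamma\alpha_\delta$. This proves the claim.

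The same computation at a point $b\in S^\circ$ gives $d\Phi_\gamma(v)=\int_{\gamma_b}\eta(v)$. Now let $\gamma$ be an integral $1$-cycle whose class lies in the kernel above. Then $\Phi_\gamma$ is constant on $S^\circ$, and hence on the reduced space $S$. Therefore $\int_\gamma\alpha_\delta=0$.
\end{proof}

\begin{lemma}\label{lem-dimension}
We have $\dim\bigl(I\cap F^1\rH^1(L^\circ,\CC)\bigr)\leq q$.
\end{lemma}

\begin{proof}
Let $z'\in B$ be the point corresponding to the branch $S$. Choose a smooth pointed curve mapping to $(B,z')$ whose image meets $B^\circ$. After a base change, the family of cycles over this curve is dominated by a projective semistable family. The family of cycles is smooth along $L^\circ$. So a dense Zariski open subset $L'\subset L^\circ$ is identified with an open subset of the smooth locus of the central fiber.

Restricting the complex of nearby cycles to $L'$ gives a morphism of mixed Hodge structures $\rH^1_{\lim}\to\rH^1(L')$ \cite{Ste76}. The map $\rH^1(L^\circ)\to\rH^1(L')$ is an injective morphism of mixed Hodge structures, and it identifies $I$ with the image of $\rH^1_{\lim}$. By strictness, $I\cap F^1$ is the image of $F^1\rH^1_{\lim}$. The latter has dimension $q$.
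\end{proof}

\begin{theorem}\label{thm-smooth}
If the cycle $z\in C$ is nodal in codimension one, then every branch $S$ of $C$ at $z$ is smooth.
\end{theorem}

\begin{proof}
By \eqref{eq-embed} and Lemmas \ref{lem-period} and \ref{lem-dimension}, we have $\dim T_zS\leq q$. By maximality, $\dim S=q$.
\end{proof}

\begin{corollary}\label{cor-nodal}
If the cycles in $C$ outside a subset of codimension two are nodal in codimension one, then Theorem \ref{thm-main} and Proposition \ref{prop-structure} apply to the normalization $B$ of $C$.
\end{corollary}

\begin{proof}
The germ of $B$ at a point is the normalization of the corresponding branch of $C$. If that branch is smooth, the germ maps isomorphically onto it, so $d\nu$ is injective. By Theorem \ref{thm-smooth} and the finiteness of $\nu$, this holds outside a subset of codimension two in $B$. A cycle which is nodal in codimension one has no component in $X_\sing$.
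\end{proof}

\subsection{Two examples}

\begin{example}
Let $X$ be the variety of lines on a general cubic fourfold. The Fano surfaces of the hyperplane sections form a Lagrangian family \cite{Voi92} with $q=5$, and the normalization of $C$ is the dual $\PP^5$. Outside a subset of codimension two, the hyperplane section is smooth or has one node. Its Fano surface is then smooth or has an ordinary double curve \cite{CG72}. So Corollary \ref{cor-nodal} applies. This recovers the existence of a terminal symplectic compactification of the intermediate Jacobian fibration, though not the smoothness proved in \cite{LSV17}.
\end{example}

\begin{example}\label{ex-fail}
Let $\Sigma$ be a very general polarized K3 surface and let $X=\Sigma^{[n]}$ with $n\geq1$. Then $\dim T(X)=21$. The surface $\Sigma$ contains a rational curve $R$ and a one-dimensional family of integral curves $E_b$ of geometric genus one \cite[Chapter 13]{Huy16}. Let $L_b\subset X$ be the closure of the set of reduced subschemes consisting of one point of $E_b$ and $n-1$ points of $R$. It is Lagrangian and birational to $E_b\times\PP^{n-1}$. We obtain a maximal family with $q=1$.

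If the conclusion of Theorem \ref{thm-main} held, $M$ would be a terminal symplectic surface, that is, a K3 or an abelian surface. So $b_2(M)\leq22$. But Proposition \ref{prop-structure}(4) gives $b_2(M)\geq23$. Hence condition (1) cannot be removed from Theorem \ref{intro-main}. It also follows that $C$ has a singular branch, so Theorem \ref{intro-smooth} fails without a restriction on the singularities in codimension one.
\end{example}

\begin{thebibliography}{BCHM10}

\bibitem[Bai23]{Bai23} C. Bai, On Abel--Jacobi maps of Lagrangian families, \emph{Math. Z.} 304 (2023).

\bibitem[BL22]{BL22} B. Bakker and C. Lehn, The global moduli theory of symplectic varieties, \emph{J. Reine Angew. Math.} 790 (2022), 223--265.

\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. Hacon and J. McKernan, Existence of minimal models for varieties of log general type, \emph{J. Amer. Math. Soc.} 23 (2010), 405--468.

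\bibitem[BLR90]{BLR90} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[CG72]{CG72} C. H. Clemens and P. Griffiths, The intermediate Jacobian of the cubic threefold, \emph{Ann. of Math.} 95 (1972), 281--356.

\bibitem[Del71]{Del71} P. Deligne, Th\'eorie de Hodge II, \emph{Publ. Math. IH\'ES} 40 (1971), 5--57.

\bibitem[DM96]{DM96} R. Donagi and E. Markman, Spectral covers, algebraically completely integrable, Hamiltonian systems, and moduli of bundles, Lecture Notes in Math. 1620, Springer, 1996, 1--119.

\bibitem[Edi92]{Edi92} B. Edixhoven, N\'eron models and tame ramification, \emph{Compositio Math.} 81 (1992), 291--306.

\bibitem[EM26]{EM26} P. Engel and L. Marquand, Classification of hyperk\"ahler manifolds, in \emph{Report on the first Jane Street Math+AI Workshop}, arXiv:2612.50916.

\bibitem[FC90]{FC90} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

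\bibitem[GKZ94]{GKZ94} I. Gelfand, M. Kapranov and A. Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem[Hit99]{Hit99} N. Hitchin, The moduli space of complex Lagrangian submanifolds, \emph{Asian J. Math.} 3 (1999), 77--91.

\bibitem[HP19]{HP19} A. H\"oring and T. Peternell, Algebraic integrability of foliations with numerically trivial canonical bundle, \emph{Invent. Math.} 216 (2019), 395--419.

\bibitem[Huy16]{Huy16} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem[IM08]{IM08} A. Iliev and L. Manivel, Cubic hypersurfaces and integrable systems, \emph{Amer. J. Math.} 130 (2008), 1445--1475.

\bibitem[Kim24]{Kim24} Y.-J. Kim, The N\'eron model of a Lagrangian fibration, preprint, 2024.

\bibitem[LSV17]{LSV17} R. Laza, G. Sacc\`a and C. Voisin, A hyper-K\"ahler compactification of the intermediate Jacobian fibration associated with a cubic 4-fold, \emph{Acta Math.} 218 (2017), 55--135.

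\bibitem[Leh16]{Leh16} C. Lehn, Deformations of Lagrangian subvarieties of holomorphic symplectic manifolds, \emph{Math. Res. Lett.} 23 (2016), 473--497.

\bibitem[LLX25]{LLX25} Y. Liu, Z. Liu and C. Xu, Irreducible symplectic varieties with a large second Betti number, \emph{J. Reine Angew. Math.} (2025).

\bibitem[Mar24]{Mar24} E. Markman, Stable vector bundles on a hyper-K\"ahler manifold with a rank 1 obstruction map are modular, \emph{Kyoto J. Math.} 64 (2024), 635--742.

\bibitem[Mum68]{Mum68} D. Mumford, Rational equivalence of 0-cycles on surfaces, \emph{J. Math. Kyoto Univ.} 9 (1968), 195--204.

\bibitem[Sac24]{Sac24} G. Sacc\`a, Compactifying Lagrangian fibrations, arXiv:2411.06505.

\bibitem[Sch20]{Sch20} M. Schwald, Fujiki relations and fibrations of irreducible symplectic varieties, \emph{\'Epijournal G\'eom. Alg\'ebrique} 4 (2020), Art. 7.

\bibitem[SvS03]{SvS03} C. Sevenheck and D. van Straten, Deformation of singular Lagrangian subvarieties, \emph{Math. Ann.} 327 (2003), 79--102.

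\bibitem[Ste76]{Ste76} J. Steenbrink, Limits of Hodge structures, \emph{Invent. Math.} 31 (1976), 229--257.

\bibitem[Voi92]{Voi92} C. Voisin, Sur la stabilit\'e des sous-vari\'et\'es lagrangiennes des vari\'et\'es symplectiques holomorphes, in \emph{Complex projective geometry}, London Math. Soc. Lecture Note Ser. 179, 1992, 294--303.

\bibitem[Zha06]{Zha06} Q. Zhang, Rational connectedness of log $\QQ$-Fano varieties, \emph{J. Reine Angew. Math.} 590 (2006), 131--142.

\end{thebibliography}

\end{document}
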